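# The width of the universal region of Hénon and higher-dimensional maps: where does 1D symbolic dynamics first fail?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang found numerically that the periodic windows of the Hénon map up to a given period $L$ keep their one-dimensional order in a region around $b=0$. We determine the widest such strip for large $L$. The curves carrying cycles of zero trace and period at most $L$ are disjoint analytic graphs, in the Metropolis–Stein–Stein order, on a maximal interval $-b_L^-<b<b_L^+$, where
$$b_L^+\sim\frac{7\pi^2}{2\sqrt2}\,4^{-L},\qquad b_L^-\sim\frac{5\pi^2}{2\sqrt2}\,4^{-L}.$$
We prove the corresponding law, with explicit constants, for polynomial delay perturbations of the quadratic map in every dimension. On the scale $b=O(4^{-L})$, only boundedly many curves take part in crossings, all near $a=2$.

## I. INTRODUCTION

The superstable cycles of the quadratic map appear in a fixed order, the U-sequence of Metropolis, Stein and Stein [2,3]. The beginning of this sequence is also seen in dissipative systems with many degrees of freedom [4]. To explain this, Fang [1] studied the Hénon map [5]
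$$x_{i+1}=1-ax_i^2+y_i,\qquad y_{i+1}=bx_i. \tag{1}$$
He introduced the *universal-$L$ region*, where one kneading sequence decides which cycles of period at most $L$ exist. He located it numerically for $L=7$ and concluded that, inside it, axes transverse to the isoperiodic lines display the U-sequence up to period $L$.

For each fixed $L$, the implicit function theorem preserves this order in some strip around $b=0$, but gives no width. Holmes and Whitley [6] showed that infinitely many bifurcation curves cross between the one-dimensional and area-preserving limits. The crossings have been described by Mira [7] and, through multimodal approximations, by Hansen and Cvitanović [8]. De Carvalho, Hall and Hazard [9] followed curves of zero trace numerically. Renormalization shows further limits to universality at small Jacobian [10,11]. To our knowledge, the width of the strip as a function of $L$ has not been determined.

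We find that width, including the leading constant. As in [2], a window is represented by its superstable center, which in higher dimension we take to be a cycle of zero trace. The main difficulty is to control exponentially many curves at once, including those in nested windows. We show that, away from $a=2$, each such cycle defines a branched covering of the sphere. Thurston's rigidity theorem then prevents its curve from folding.

Section II collects the one-dimensional facts. Section III states and proves the main theorem in arbitrary dimension. Section IV applies it to the width of the strip, the Hénon map and unstable cycles. Section V discusses its scope.

## II. THE U-SEQUENCE OF THE QUADRATIC MAP

Let $f_a(z)=a-z^2$. If $a$ is real and $0$ has period $n$, record the signs of $f_a(0),\dots,f_a^{n-1}(0)$ by $1$ for positive and $0$ for negative, and append the letter $\mathrm C$. We use three known results.

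**(F1)** Each word of the U-sequence occurs at exactly one real $a$, and these parameters increase in the order of the U-sequence [2,3].

**(F2)** All complex roots of $a\mapsto f_a^n(0)$ are simple (Gleason's lemma, see [12]).

**(F3)** Let $\Phi_s$, $0\le s\le1$, be a continuous family of degree two branched coverings of the sphere with critical points $0$ and $\infty$. Suppose that $\infty$ is fixed and $0$ has period $n$ for all $s$. If $\Phi_0=f_a$ and $\Phi_1=f_{a'}$, then $a=a'$.

The last statement is a form of Thurston's rigidity theorem [13], by which combinatorially equivalent quadratic polynomials with periodic critical point are affinely conjugate. Indeed, extend the motion of the postcritical set to an isotopy $\varphi_s$ starting at the identity. Lift it to an isotopy $\psi_s$ with $\Phi_s\psi_s=\varphi_s\Phi_0$. By continuity $\psi_s=\varphi_s$ on the postcritical set, so $(\varphi_1,\psi_1)$ is an equivalence.

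We also need some orbits of $f_2$. Since $f_2(-2\cos\phi)=-2\cos2\phi$, each odd $m\ge1$ gives a two-sided orbit
$$\zeta^{(m)}_{-j}=-2\cos\frac{m\pi}{2^{j+1}}\quad(j\ge0),\qquad \zeta^{(m)}_1=2,\qquad \zeta^{(m)}_i=-2\quad(i\ge2).$$
It vanishes only at index $0$.

## III. UNIVERSAL SEQUENCES IN TWO AND HIGHER DIMENSIONS

Fix $d\ge1$ and a real polynomial $g$ in $d+1$ variables. The recurrence
$$z_{i+1}=a-z_i^2+b\,g(z_i,\dots,z_{i-d}) \tag{2}$$
defines a map $F$ in dimension $d+1$. The substitution $z=ax$ turns (1) into the case $d=1$, $g=z_{i-1}$. We allow complex $a$, $b$ and $z_i$.

A *cycle* is a periodic solution with all $|z_i|<3$, and its *period* $n$ is the least period. Its *trace* is the trace of $DF^n$. A *center* is a cycle of zero trace, together with its parameters. For small $b$, centers are attracting, and the restriction $|z_i|<3$ is automatic for them when $g$ is linear. Both facts are shown below.

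Write $k\ge1$ as $k=2^rm$ with $m$ odd. With $\zeta=\zeta^{(m)}$ and $G_i=g(\zeta_i,\dots,\zeta_{i-d})$, define
$$\gamma_k=G_0-\sum_{i\ge1}4^{-i}G_i,\qquad \ell_k(B)=\tfrac32\left(\pi^2k^2+B\gamma_k\right). \tag{3}$$
The sequence $\gamma_k$ is bounded. Let $W_1,W_2,\dots$ be the words of length at most $L$ in the U-sequence, counted backwards from the last.

**Theorem 1.** *Fix $K>0$. For every sufficiently large $N$ there is $L_0$ such that the following holds for $L\ge L_0$ on the disc $\Delta=\{|b|<K4^{-L}\}$.*

*(a) Each center $W$ of the quadratic family of period at most $L$, real or complex, continues over $\Delta$ to a holomorphic family of centers of the same period, with parameter $a_W(b)$. Every center of period at most $L$ belongs, up to a shift of the index, to exactly one family. For real $b$, the real centers are the continuations of the real ones, and their signs spell the same words.*

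*(b) If $a_W(b)=a_{W'}(b)$ with $W\ne W'$, then both $W$ and $W'$ are among $W_1,\dots,W_N$.*

*(c) For $k\le N$, as $L\to\infty$,*
$$4^L\left(2-a_{W_k}(4^{-L}B)\right)\longrightarrow\ell_k(B)\quad\text{uniformly for }|B|<K.$$

Throughout the proof $b\in\Delta$, periods are at most $L$, and $L$ is large in terms of $K$. Put
$$t=2-a,\qquad T=4^Lt,\qquad B=4^Lb,\qquad \theta=|b|^{1/(d+1)}.$$
Note that $L\theta\to0$. Constants $C,C_0,C_1$ depend only on $g$, while $O(\cdot)$ may also depend on $K$ and other fixed quantities. When we consider a sequence of examples with $L\to\infty$, we pass to subsequences freely.

### Elementary estimates

Rescale the $j$-th coordinate by $\theta^j$, for $0\le j\le d$. Along a cycle, $DF$ becomes a bounded matrix of rank at most one plus a matrix of norm at most $C\theta$. Taking second exterior powers, the two largest eigenvalues of $DF^n$ satisfy
$$|\lambda_1\lambda_2|\le(C\theta)^n. \tag{4}$$
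This also holds for $b=0$, where $\lambda_2=0$.

If the trace is zero, then $|\lambda_1|\le d|\lambda_2|$, so the cycle is attracting. If the trace is real and nonpositive, then $1$ is not an eigenvalue: otherwise (4) would make the trace close to $1$. In either case the implicit function theorem gives a unique continuation as a fixed point of $F^n$. Consequently, **the period cannot drop in a limit of such cycles** that stays in $|z_i|<3$. A limit of smaller period would continue with that smaller period, contrary to uniqueness.

Call a set of at most $d+1$ consecutive sites of $\mathbb Z/n$, with a specified first site, an *arc*.

**Lemma 1.** *Every center has an arc $I$ with $\prod_{i\in I}|z_i|\le C|b|$, and satisfies*
$$|a|\le2+C\theta,\qquad |z_i|\le2+C\theta\quad\text{for all }i. \tag{5}$$

*Proof.* For the first claim we may assume that no $z_i$ vanishes. Expand the trace of the product of companion matrices as a sum over closed walks, and cut each walk at its visits to the first coordinate. This partitions $\mathbb Z/n$ into single sites of weight $-2z_i$ and arcs whose weight is $b$ times a partial derivative of $g$. Hence the trace equals $Z(\mathbb Z/n)\prod_i(-2z_i)$, where
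$$Z(S)=\sum_{\mathcal I}\prod_{I\in\mathcal I}\omega(I),\qquad |\omega(I)|\le\frac{C|b|}{\prod_{i\in I}|z_i|}.$$
The sum runs over families $\mathcal I$ of disjoint arcs in $S$.

We use the standard induction for polymer partition functions [14]. Suppose that all $|\omega(I)|\le2^{-d-1}(d+1)^{-2}$. We claim that $|Z(S)|\ge\frac12|Z(S\setminus i)|>0$ for $i\in S$. We have
$$Z(S)=Z(S\setminus i)+\sum_{i\in I\subset S}\omega(I)Z(S\setminus I).$$
There are at most $(d+1)^2$ terms in the sum, and $|Z(S\setminus I)|\le2^d|Z(S\setminus i)|$ by induction on $|S|$. The claim follows. A zero trace therefore requires a larger weight, which gives the arc.

In particular some $|z_i|\le C\theta$. Let $M=\max|z_i|$. Equation (2) at that index gives $|a|\le M+C\theta$. At an index where the maximum is attained it gives $M^2\le|a|+M+C|b|$. These imply (5). ∎

If $g$ is linear, the same proof works without the assumption $M<3$, with errors $C\theta(1+M)$.

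Let $x,x'$ be cycles with the same parameters that satisfy (5). Put $u=x-x'$ and $\|u\|=\sup|u_k|$. Then
$$u_{k+1}=-(x_k+x'_k)u_k+e_k,\qquad |e_k|\le C_1|b|\,\|u\|. \tag{6}$$
Since $(4+C\theta)^j\le2\cdot4^j$ for $j\le L$,
$$|u_{k+j}|\le C4^j\left(|u_k|+|b|\,\|u\|\right),\qquad 0\le j\le L. \tag{7}$$
If $|x_k|,|x'_k|\le\delta$, the first step gains a factor $\delta$:
$$|u_{k+j}|\le C4^j\left(\delta|u_k|+|b|\,\|u\|\right)\le C'4^j(\delta^2+|b|),\qquad 1\le j\le L, \tag{8}$$
where $C'$ also depends only on $g$.

**Lemma 2.** *There is $\eta>0$, depending only on $g$, with the following property. If a cycle satisfies (5), and for some $p\ge1$*
$$|x_0|,|x_p|\le\eta4^{-p},\qquad 16^p|b|\le\eta^2,\qquad p\le L,$$
*then its period divides $p$.*

*Proof.* Let $\delta=2\eta4^{-p}$ and suppose $|x_{kp}|\le\delta$. Comparing $x$ with its shift by $kp$, (8) gives
$$|x_{(k+1)p}-x_p|\le5C'\eta^24^{-p}\le\eta4^{-p}$$
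for small $\eta$. Thus $|x_{kp}|\le\delta$ for all $k\ge0$. Now apply (8) to $u_i=x_{i+p}-x_i$ at each index $kp$. This gives $\|u\|\le C(2\eta+\eta^2)\|u\|$, so $u=0$. ∎

By Lemma 2, the arc in Lemma 1 contains at most one site with $|z_i|\le\eta4^{-d}$. Hence every center has an index with
$$|z_i|\le C_0|b|.$$
We call such an index a *mark*, and call the center *marked* if $0$ is a mark. For marked centers with $a\to2$, we have $z_i\to-2$ for each fixed $i\ge2$.

### Maximal growth occurs only near $a=2$

**Lemma 3.** *Consider a sequence of pairs of centers $x,x'$ with common parameters, with $L\to\infty$. Suppose that*
$$|u_0|\le E,\qquad |e_k|\le E\ \text{ for all }k,\qquad |u_j|\ge\kappa4^jE,$$
*where $0<E=O(4^{-L})$, $j\le L$, $j\to\infty$, and $\kappa>0$ is fixed. Then $a\to2$, and there is a fixed $h$ such that eventually $|x_k+2|\le\frac12$ for $h\le k\le j-h$.*

*Proof.* Put $\mu_k=|x_k+x'_k|$. By (6),
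$$|u_j|\le E\sum_{i=0}^j\prod_{k=i}^{j-1}\mu_k.$$
The $i$-th product is at most $2\cdot4^{j-i}$. So boundedly many initial terms supply at least half of $\kappa4^j$. It follows that $\prod_{k=i_0}^{j-1}\mu_k\ge\kappa'4^j$ for fixed $i_0$ and $\kappa'>0$.

Any $s$ of these factors have product at most $2\cdot4^s$. Applying this to the complementary factors, any $s$ of them have product at least $\kappa'4^s/2$. Thus the $\mu_k$ in this range are bounded below, and for each $\varepsilon>0$ only boundedly many are less than $4-\varepsilon$.

Also $|u_k|=O(4^{k-L})$ and $2|x_k|\ge\mu_k-|u_k|$. Hence there are fixed $c>0$ and $h_0$ with
$$|x_k|\ge c\qquad(i_0\le k\le j-h_0). \tag{9}$$
Moreover, for each $\varepsilon>0$ there is $k=j-O(1)$ in this range with $|x_{k-1}|,|x_k|,|x_{k+1}|\ge2-\varepsilon$.

Suppose that $|a|\le2$ and that $y_0,y_1,y_2$ are consecutive iterates of $f_a$, all of modulus $2$. Then $|a-y_1|=|a-y_2|=4$ forces $y_1=y_2=-a$. The relation $y_2=a-y_1^2$ then gives $a=2$. By compactness and (5), our sequence therefore has $a\to2$. For any fixed $\delta>0$, it also has $|x_k+2|\le\delta$ at some $k=j-O(1)$ in the range (9).

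Take $\delta<\min(\frac12,\frac12c^2)$ and go backwards. If $|x_k+2|\le\delta$, then $|x_{k-1}^2-4|\le\delta+o(1)$, so $x_{k-1}$ is within $\delta$ of $-2$ or of $2$. The second possibility gives $|x_{k-2}|^2\le\delta+o(1)$, which contradicts (9) when $k\ge i_0+2$. Induction finishes the proof. ∎

**Lemma 4.** *Consider a sequence of marked centers with $a\to2$. If $|z_i+2|\le\frac12$ for $2\le i\le j$, where $j=L-O(1)$, then $T=O(1)$.*

*Proof.* The differences $v_i=z_{i+1}-z_i$ satisfy
$$v_i=-(z_i+z_{i-1})v_{i-1}+O(4^{-L}),$$
and $|z_i+z_{i-1}|\ge3$ for $3\le i\le j$. Solving backwards gives $v_i=O(3^{i-L})$ for $2\le i\le j$. Direct substitution gives
$$z_2+2=3t+O(|t|^2+|b|),\qquad v_2=8t+O(|t|^2+|b|).$$
So $t=O(3^{-L})$ and $z_i+2=O(3^{i-L})$. These errors have bounded sum, so $\prod_{i=3}^j|z_i+z_{i-1}|$ is at least a fixed multiple of $4^L$. Solving backwards again gives $v_2=O(4^{-L})$, and hence $t=O(4^{-L})$. ∎

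### Centers away from $a=2$

Put $A=2C_0+C_1$.

**Proposition 1.** *There is $R_0$ such that the following holds for large $L$ and $|T|\ge R_0$.*

*(i) If $x\ne x'$ are centers with the same parameters, and the period of $x'$ divides that of $x$, then*
$$\min_k|u_k|>A|b|\,\|u\|.$$
*This includes the case where $x'$ is a shift of $x$.*

*(ii) Each parameter $(a,b)$ has at most one marked center. In particular, a center has only one mark per period.*

*Proof.* If either statement fails, there is a sequence of counterexamples with $L\to\infty$ and $|T|\to\infty$.

(i) Let $n$ be the period of $x$. After a shift, $|u_0|\le A|b|\,\|u\|$. Choose $0\le j<n$ with $|u_j|=\|u\|$. By (7), $1\le C(A+1)4^j|b|$. Thus $b\ne0$, and both $j$ and $n$ equal $L-O(1)$.

Lemma 3 applies with $E=A|b|\,\|u\|$ and $\kappa=1/(AK)$. So $a\to2$, and $x$ is within $\frac12$ of $-2$ outside a block of boundedly many consecutive sites of $\mathbb Z/n$. A mark lies in that block. Move it to index $0$. Then Lemma 4 applies and gives $T=O(1)$, a contradiction.

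(ii) Let $z\ne z'$ be marked centers of periods $n\le n'$. By (6), their difference satisfies $|u_1|\le A|b|\,\|u\|$. So (i) shows that $n$ does not divide $n'$. Put $q=n'-n\ge1$. Using (8), compare $z'$ with $z$ at time $n$, and with its own shift by $n$ at time $q$. Since $n+q\le L$, this gives
$$z'_n=O(4^{n-L})=O(4^{-q}),\qquad z'_q=O\left(4^q|z'_n|^2+4^{q-L}\right). \tag{10}$$
There are three cases.

*Case 1: $L-2n\to\infty$.* Then $4^nz'_n\to0$ and $16^nb\to0$. Lemma 2 with $p=n$ contradicts $n'>n$.

*Case 2: $2n\ge L-O(1)$ and $L-2q\to\infty$.* If $4^qz'_n\to0$, then $4^qz'_q\to0$ by (10). Lemma 2 with $p=q$ contradicts $n'>q$.

Otherwise $|z'_n|\ge\kappa4^{-q}\ge\kappa4^{n-L}$ for a fixed $\kappa>0$, and (10) forces $n+q=L-O(1)$. Since $z_n=O(4^{-L})$, Lemma 3 applies to $z',z$ with $j=n$ and $E$ a fixed multiple of $4^{-L}$. Hence $a\to2$ and $|z'_i+2|\le\frac12$ for $2\le i\le n-O(1)$.

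If $q$ is bounded, Lemma 4 gives $T=O(1)$. If $q\to\infty$, then $|z'_q+2|\le\frac12$ because $n-q\to\infty$, whereas (10) gives $z'_q\to0$. Both are contradictions.

*Case 3: $2n,2q\ge L-O(1)$.* Then $n$ and $q$ equal $L/2+O(1)$, and $z'_n,z'_q=O(2^{-L})$. The number $p=|n-q|$ is bounded. It is nonzero because $n'\ne2n$. Lemma 2, applied from the index $\min(n,q)$, shows that $n'$ divides $p$. This is impossible as $n'\to\infty$. ∎

### Centers near $a=2$

The scaling at $b=0$ in the next statement is classical [15,16]. We need its dependence on $b$.

**Proposition 2.** *Fix $R$. For large $L$, each marked center with $|T|\le R$ has a label $k=2^rm$, bounded in terms of $g$, $R$ and $K$. Its period is $L-r$, and uniformly as $L\to\infty$,*
$$T=\ell_k(B)+o(1),\qquad z_i=\zeta_i^{(m)}+o(1)\quad\text{for each fixed }i\in\mathbb Z.$$
*The label is locally constant, and there is only one mark per period. If $\ell_k(0)<R$, exactly one marked center at $b=0$ has label $k$, and it is real.*

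*Proof.* Take a sequence of such centers, of periods $n$, along which $T$ and $B$ converge. Put $\xi_i=z_i+2$ and $g_i=g(z_i,\dots,z_{i-d})$. Then
$$\xi_2=3t-4bg_0+bg_1+O(16^{-L}),\qquad \xi_{i+1}=4\xi_i-\xi_i^2-t+bg_i. \tag{11}$$
As $|4-\xi_i|\le4+C\theta$, we get $\xi_i=O(4^{i-L})$ for $2\le i\le L$. Since $z_1\to2$ and $\xi_n\to2$, we may assume $n=L-r$ with $r$ fixed.

We may also assume that $z_i\to\zeta_i$ for each $i\in\mathbb Z$. The limit is an orbit of $f_2$ with $\zeta_0=0$ and $\zeta_{-j}+2=O(4^{-j})$. It lies in $[-2,2]$. For large $j$, write $\zeta_{-j}=-2\cos\phi_j$ with $\phi_j\ge0$ small. Then $\phi_j=2\phi_{j+1}$, so $\zeta=\zeta^{(m)}$ for some odd $m$.

Multiply the recurrence in (11) by $4^{L-i-1}$ and sum. The quadratic terms contribute $O(4^{-j})$, and we obtain
$$4^{r+j}\xi_{n-j}=4^{L-2}\xi_2+\sum_{i=2}^{n-j-1}4^{-i-1}(Bg_i-T)+O(4^{-j}). \tag{12}$$
Let $L\to\infty$ and then $j\to\infty$. The limiting values of $T$ and $B$ satisfy
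$$\frac{4^rm^2\pi^2}{4}=\frac{3T-4BG_0+BG_1}{16}-\frac T{48}+B\sum_{i\ge2}4^{-i-1}G_i=\frac T6-\frac{B\gamma_k}4.$$
This is $T=\ell_k(B)$, which also bounds $k$.

Every sequence has a subsequence of this kind, so the estimates are uniform. The finitely many possible labels are distinguished by the period and by $\zeta^{(m)}_{-J}$ for one large fixed $J$. Hence the label is well defined and locally constant. For $1\le i\le n-J$ the point $z_i$ is near $\pm2$, and $\zeta_{-j}^{(m)}\ne0$ for $j\ge1$. So there is no second mark.

Finally, let $b=0$, let $T$ range over a compact subset of $\mathbb C$, and follow the orbit of $0$. Induction in (11) gives $\xi_i=O(4^{i-L})$ for $2\le i\le L-j_0$, with $j_0$ fixed. The summation used in (12) gives $4^j\xi_{L-j}=T/6+O(4^{-j})+o(1)$ for fixed $j\ge j_0$. Iterating $j-r$ more times and letting $j\to\infty$, we find
$$f_a^{L-r}(0)\longrightarrow-2\cos\left(2^{-r}\sqrt{T/6}\right)$$
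locally uniformly. The limit has a simple zero at $T=\ell_k(0)$. By Hurwitz's theorem there is exactly one zero nearby, and it is real by symmetry. It is a center, and its label is $k$ because the numbers $\ell_k(0)$ are distinct. ∎

### Proof of Theorem 1

Take $N$ so large that
$$R:=\tfrac32\pi^2\left(N+\tfrac12\right)^2\ge R_0,\qquad \pi^2N>K\sup_k|\gamma_k|+1.$$
For $|B|\le K$ we then have $|\ell_k(B)|<R-1$ if $k\le N$, and $|\ell_k(B)|>R+1$ if $k>N$. By Proposition 2, no center has $|T|=R$, and those with $|T|<R$ have labels $1,\dots,N$. By (F1), at $b=0$ these are the words $W_1,\dots,W_N$.

*The space of centers.* Let $X_n$ be the set of centers $(b,a,z_0,\dots,z_{n-1})$ of period $n$ with $b\in\Delta$. It is locally defined by $n+1$ holomorphic equations in $n+2$ variables. By (5), and because the period cannot drop in a limit, its projection to $\Delta$ is proper. The fibers are compact analytic subsets of $\mathbb C^{n+1}$, hence finite. Thus every irreducible component is a curve that maps onto $\Delta$.

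At $b=0$ the trace is $\prod(-2z_i)$, and exactly one factor vanishes. By (F2), the Jacobian of the equations with respect to $(a,z)$ is nonzero there. Hence the degree over $\Delta$ of a connected component $Y$ of $X_n$ equals its number of points over $b=0$. We show that this number is one.

The component $Y$ lies either in $|T|<R$ or in $|T|>R$. In both cases each center has a unique mark. Being a mark is a closed condition, so the mark is constant on $Y$, and we take it to be $0$. If $|T|<R$, the label is constant on $Y$, and Proposition 2 gives exactly one point over $b=0$.

*The branched coverings.* Suppose that $|T|>R$ on $Y$. For a point of $Y$, put $y_i=z_i-z_0$ and
$$p_i(\sigma)=(1-\sigma)f_a(y_i)+\sigma y_{i+1},\qquad 0\le\sigma\le1.$$
These $n$ points are distinct for every $\sigma$. To see this, let $u_i=z_{i+p}-z_i$ with $p\not\equiv0\pmod n$. By (6),
$$p_{i+p}(\sigma)-p_i(\sigma)=u_{i+1}+(1-\sigma)(2z_0u_i-e_i).$$
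The last term has modulus at most $A|b|\,\|u\|$, which is less than $|u_{i+1}|$ by Proposition 1(i).

Join two points of $Y$ over $b=0$ by a path in $Y$, with parameter $s\in[0,1]$. By compactness, the mutual distances of the $p_i$ exceed some $\varepsilon>0$ for all $s$ and $\sigma$. Let $\chi$ be a smooth function supported in the unit disc with $\chi(0)=1$. Let $h_s$ be the flow from $\sigma=0$ to $\sigma=1$ of the vector field
$$V_{s,\sigma}(y)=\sum_i\left(y_{i+1}-f_a(y_i)\right)\chi\!\left(\frac{y-p_i(\sigma)}{\varepsilon}\right).$$
This homeomorphism depends continuously on $s$, is the identity near $\infty$, and sends $f_a(y_i)$ to $y_{i+1}$.

Therefore $\Phi_s=h_s\circ f_{a(s)}$ is a continuous family of branched coverings whose critical point $y_0=0$ has period $n$. At both ends of the path $b=z_0=0$, so $V=0$ and $\Phi_s=f_{a(s)}$. By (F3), $a(0)=a(1)$, and the two points coincide.

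*Conclusion.* Every component has degree one, so it is the graph of a holomorphic map on $\Delta$. Complex conjugation permutes the components. A component containing one real point is therefore self-conjugate, and is real over all real $b$. No coordinate other than the marked one can vanish, since it would be a second mark. So the signs do not change. This proves (a).

If two different families share a parameter, Proposition 1(ii) gives $|T|<R$, which proves (b). Part (c) follows from Proposition 2. ∎

## IV. APPLICATIONS

### The widest universal strip

Call a real interval $J\ni0$ *$L$-universal* if the real centers of period at most $L$ with $b\in J$ form pairwise disjoint continuous graphs $a=a_W(b)$. We require one graph for each word of length at most $L$, and one cycle at each point of each graph. Every line of constant $b\in J$ then meets these graphs in the order of the U-sequence. Let $(-b_L^-,b_L^+)$ be the largest open $L$-universal interval.

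**Theorem 2.** *For every $g$,*
$$\lim_{L\to\infty}4^Lb_L^\pm=B^\pm:=\min\left\{\frac{\pi^2(2k+1)}{|\gamma_k-\gamma_{k+1}|}\ :\ \pm(\gamma_k-\gamma_{k+1})>0\right\},$$
*where the minimum of the empty set is $\infty$.*

*Proof.* By (3),
$$\ell_{k+1}(B)-\ell_k(B)=\tfrac32\left(\pi^2(2k+1)-B(\gamma_k-\gamma_{k+1})\right).$$
Fix $B_1<B^+$. All these differences are positive on $[0,B_1]$. Apply Theorem 1 with $K>B_1$. By (c), the last $N$ curves are disjoint for $0\le b\le B_14^{-L}$ when $L$ is large. By (a) and (b), there are no other crossings and no additional real centers. So $\liminf4^Lb_L^+\ge B^+$.

If $B^+$ is finite, take $K>B^+$ and $N$ larger than a minimizing $k$. The corresponding difference changes sign at $B^+$. By (c), the curves of $W_k$ and $W_{k+1}$ meet at $b=(B^++o(1))4^{-L}$. Negative $b$ is treated in the same way. ∎

Since $\gamma_k=\gamma_1$ whenever $k$ is a power of two, both $B^+$ and $B^-$ are finite unless $\gamma_k$ is constant. For example, the three-dimensional map with $g=z_{i-2}$ has
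$$\gamma_3-\gamma_1=2\cos\tfrac\pi8-2\cos\tfrac{3\pi}8-\tfrac1{\sqrt2}\ne0,$$
so its strip has width of exact order $4^{-L}$ on both sides.

### The Hénon map

Here $G_i=\zeta_{i-1}$, and (3) gives
$$\gamma_k=-2\cos\frac{m\pi}4-\frac1{12}.$$
Table 1 lists the last four words.

**Table 1.** The end of the U-sequence up to period $L$ for the Hénon map.

| $k$ | Word | Period | $\gamma_k+\frac1{12}$ | Limiting slope $da/db$ |
|---|---|---|---|---|
| 1 | $10^{L-2}\mathrm C$ | $L$ | $-\sqrt2$ | $\frac18+\frac3{\sqrt2}$ |
| 2 | $10^{L-3}\mathrm C$ | $L-1$ | $-\sqrt2$ | $\frac18+\frac3{\sqrt2}$ |
| 3 | $10^{L-3}1\mathrm C$ | $L$ | $\sqrt2$ | $\frac18-\frac3{\sqrt2}$ |
| 4 | $10^{L-4}\mathrm C$ | $L-2$ | $-\sqrt2$ | $\frac18+\frac3{\sqrt2}$ |

Every difference $\gamma_k-\gamma_{k+1}$ is $0$ or $\pm2\sqrt2$. The first negative one occurs at $k=2$, and the first positive one at $k=3$. Theorem 2 therefore gives the result announced in the abstract.

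**Corollary 1.** *For the Hénon map,*
$$b_L^+=\left(\frac{7\pi^2}{2\sqrt2}+o(1)\right)4^{-L},\qquad b_L^-=\left(\frac{5\pi^2}{2\sqrt2}+o(1)\right)4^{-L}.$$
*For large $L$, the first crossing with $b>0$ is between $10^{L-3}1\mathrm C$ and $10^{L-4}\mathrm C$. The first with $b<0$ is between $10^{L-3}\mathrm C$ and $10^{L-3}1\mathrm C$.*

These formulas can be compared with Table 1 of [1], where $L=7$. At $b=0$, the formula $a=2-4^{-L}\ell_1(0)$ gives $1.999096$, the value listed there for $10^5\mathrm C$. On Fang's axis I, the windows $10^5\mathrm C$ and $10^41\mathrm C$ are displaced from their positions at $b=0$ by about $-0.00121$ and $+0.00111$. The ratio is about $-1.09$, and the ratio of our limiting slopes is $-1.125$.

### Unstable cycles

Theorem 1 also proves the single-kneading-sequence description of [1] for all cycles of negative trace, including the unstable ones. Fix $K$ and let $L$ be large. Consider the real parameters with $|a|\le3$, $|b|<K4^{-L}$ and $-b_L^-<b<b_L^+$. Removing the curves $a=a_W(b)$ leaves simply connected bands, each of which meets $b=0$.

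**Corollary 2.** *In each band, the real cycles of period at most $L$ and negative trace are exactly the continuations of the cycles of $f_{a'}$ with period at most $L$ and negative multiplier. Here $(a',0)$ is any point of that band. Thus one kneading sequence determines all of them.*

*Proof.* For $|a|\le3$, a cycle with $M=\max|z_i|$ satisfies $M^2\le3+M+C|b|$, so $M<2.4$. By the remarks after (4), a cycle of negative trace continues uniquely, and its period cannot drop in a limit. Its trace cannot tend to zero inside a band, by Theorem 1(a). These cycles therefore form a finite covering space of the band, and the covering is trivial. ∎

## V. CONCLUSION AND DISCUSSION

For the Hénon map, the U-sequence of centers survives up to period
$$L=\log_4(1/|b|)+O(1)$$
on every line between $0$ and $b$, and no further. The same holds in any dimension for the maps (2) with nonconstant $\gamma_k$.

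The failure is very localized. For any fixed $K$, the number of words involved in crossings with $|b|<K4^{-L}$ stays bounded as $L\to\infty$, and all crossings lie within $O(4^{-L})$ of $a=2$. The exponentially many other curves cross nothing in that strip. This gives a rigorous reason why one-dimensional symbolic dynamics remains useful after its first exceptions appear.

The results are asymptotic, and we give no explicit $L_0$, so they do not certify the region computed in [1] for $L=7$. They concern the centers of windows and the cycles of negative trace. The edges of the windows, the saddles of positive trace, the true width of the universal region away from $a=2$, and the differential equations considered in [1] are not treated here.
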